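\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lacunary non-recurrence sets for weakly mixing Poisson suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson, del Junco, Lema\'nczyk and Rosenblatt asked whether every lacunary set is a non-recurrence set for some weakly mixing system. We extend Grivaux's theorem on non-Jamison sequences by means of Poisson suspensions. We deduce that the answer is positive for all the sets $\{\fl{\xi\theta^k}\}$ with $\theta>1$, and almost surely for every stationary law of the ratios of a lacunary sequence. It is also positive for almost every small random perturbation, of exponential size, of any lacunary sequence. For Gaussian systems, and in particular for Gaussian linear dynamical systems, we show that the answer is negative: $\{2^k+k\}$ is a counterexample.
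\end{abstract}
\maketitle

\section{Introduction}

This paper deals with sets of times along which a weakly mixing system can fail to be recurrent. Let $T$ be a measure-preserving transformation of a probability space $(X,\mu)$. A set $Q$ of positive integers is a \emph{non-recurrence set} for $T$ if there is a set $A$ with $\mu(A)>0$ and $\mu(A\cap T^{-n}A)=0$ for all $n\in Q$. A sequence $(n_k)_{k\ge0}$ is \emph{lacunary} if $\inf_k n_{k+1}/n_k>1$. By a theorem of de Mathan \cite{dM} and Pollington \cite{P}, a lacunary set is a non-recurrence set for some rotation of the circle. Bergelson, del Junco, Lema\'nczyk and Rosenblatt asked the following question, and conjectured a positive answer.

\begin{question}[\cite{BDLR}]\label{q}
Is every lacunary set a non-recurrence set for some weakly mixing system?
\end{question}

They obtained such systems for some translates of sequences with $\sum n_k/n_{k+1}<\infty$, and for a sequence attached to Chacon's transformation. Grivaux \cite{G} gave a positive answer when $n_{k+1}/n_k\to\infty$, when $n_k\mid n_{k+1}$, and for some sets arising from cutting and stacking. Her main theorem concerns \emph{non-Jamison} sequences. By \cite{BG}, these are the sequences such that for every $\varepsilon>0$ there is a unimodular $\lambda\neq1$ with $|\lambda^n-1|<\varepsilon$ for all $n\in\{n_k\}\cup\{1\}$. The theorem says that a non-Jamison set which is non-recurrent for a rotation is also non-recurrent for a weakly mixing linear operator preserving a Gaussian measure. Recently Liu \cite{L} treated finitely generated multiplicative semigroups, and more generally sets satisfying a divisibility condition. His systems are Gaussian as well, and his sets are finite unions of non-Jamison sets.

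We work instead with infinite measure-preserving systems. Call an invertible measure-preserving transformation of a standard $\sigma$-finite measure space \emph{null} if it has no invariant set of finite positive measure.

\begin{definition}
A set $Q\subseteq\N$ is \emph{tame} if there are a null system $(Z,\eta,R)$ and a set $C\subseteq Z$ such that
\[
\eta(C)>0\qquad\text{and}\qquad \eta\Big(\bigcup_{n\in Q}R^nC\Big)<\infty .
\]
\end{definition}

Our first result weakens both hypotheses of Grivaux's theorem.

\begin{theorem}\label{th1}
Let $Q$ be a finite union of tame sets. If $Q$ is a non-recurrence set for some measure-preserving system, then it is a non-recurrence set for some weakly mixing Poisson suspension. Every non-Jamison set is tame.
\end{theorem}

The point is that many lacunary sets with bounded ratios and no divisibility properties are tame. The next theorem says that the ratio sequences for which Question \ref{q} could have a negative answer are negligible for \emph{every} shift-invariant measure.

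\begin{theorem}\label{th2}
Let $(\theta_k)_{k\ge0}$ be a stationary sequence of real random variables with $\inf_k\theta_k>1$ almost surely. Put $\lambda_0=1$ and $\lambda_{k+1}=\theta_k\lambda_k$. Then almost surely the following holds: for every $\xi>0$ and every sequence of positive integers $n_k=\xi\lambda_k+O(1)$, the set $\{n_k\}$ is tame, and is a non-recurrence set for some weakly mixing system.

In particular, the conclusion holds for every sequence $n_k=\xi\theta^k+O(1)$, whatever the real numbers $\theta>1$ and $\xi>0$.
\end{theorem}

Thus $\{\fl{(3/2)^k}\}$, $\{\fl{\pi^k}\}$ and the Fibonacci numbers are all covered. Our third result is of an additive nature. A \emph{relation} of $(n_k)$ is a finitely supported sequence of integers $d=(d_k)$ with $\sum d_kn_k=0$. We write $|d|=\sum|d_k|$ and call this the length of $d$.

\begin{theorem}\label{th3}
Suppose that for some $M$ the sequence $(n_k)_{k\ge0}$ has at most $M^\ell$ relations of length $\ell$, for every $\ell\ge1$. Then $\{n_k\}$ is tame.

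Consequently, let $(N_k)$ be any sequence of positive integers with $N_{k+1}\ge aN_k$, let $1<b<a$, and let the $r_k$ be independent and uniform in $\{0,\dots,\fl{b^k}\}$. Then almost surely $\{N_k+r_k\}$ is a non-recurrence set for some weakly mixing system.
\end{theorem}

Our last result answers Question \ref{q} negatively for Gaussian systems. These include the linear dynamical systems of \cite{G}.

\begin{theorem}\label{th4}
Let $n_k=2^k+r_k$.
\begin{enumerate}
\item Suppose that $(r_k)$ is an unbounded sequence of non-negative integers with $0\le r_{k+1}-r_k\le1$, for instance $r_k=k$. Then
\begin{equation}\label{rec}
\limsup_{k\to\infty}\mu(A\cap T^{-n_k}A)>0\quad\text{whenever }\mu(A)>0,
\end{equation}
for every weakly mixing system which is a Gaussian system, a Poisson suspension, or a product of the two.
\item Suppose that the $r_k$ are independent and uniform in $\{0,\dots,\fl{b^k}\}$, where $1<b<2$. Then almost surely \eqref{rec} holds for every weakly mixing Gaussian system.
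\end{enumerate}
\end{theorem}

The random sets in (2) are therefore non-recurrent for a weakly mixing system, but for no Gaussian one. In particular they are not finite unions of non-Jamison sets, and cannot be reached by the Gaussian constructions of \cite{G} and \cite{L}. By (1), the error term $O(1)$ in Theorem \ref{th2} cannot be replaced by any term tending to infinity without losing tameness.

We do not settle Question \ref{q} for all lacunary sets and arbitrary weakly mixing systems. Assertion (1) shows that a positive answer would need systems which are neither Gaussian nor Poisson.

Section 2 collects the facts we use about Gaussian systems and Poisson suspensions, and gives a criterion for tameness. Theorems \ref{th1} to \ref{th4} are proved in Sections 3 to 6, in this order.

\section{Poisson suspensions, Gaussian systems and tame sets}

We write $\T=\R/\Z$ and $e(x)=e^{2i\pi x}$, and $\|x\|$ is the distance from $x$ to $\Z$. Logarithms are natural, and $H(\cdot)$ denotes Shannon entropy.

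\subsection{Poisson suspensions}
Let $(Z,\eta,R)$ be an invertible $\sigma$-finite measure-preserving system. Let $\mu$ be the law of the Poisson point process $\omega$ of intensity $\eta$. Thus the counts $\omega(F)$ are Poisson variables of mean $\eta(F)$, and are independent for disjoint sets $F$. The \emph{Poisson suspension} is the transformation $T\omega=R_*\omega$, which preserves $\mu$. It is weakly mixing if and only if $R$ is null, and in that case $f\mapsto f\circ R$ has continuous spectrum on $L^2(\eta)$; see \cite{R1}. The product of two suspensions is the suspension of the disjoint union of their bases.

\subsection{Second quantization}\label{fock}
This subsection is needed only in Section 6. A \emph{Gaussian system} is determined by an orthogonal operator $U_G$ on a separable real Hilbert space $\cH_G$ of centred Gaussian variables. It is weakly mixing if and only if $U_G$ has continuous spectrum. A bounded operator preserving a centred Gaussian measure on a separable Banach space has a Gaussian system as its natural extension.

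Let $(X,\mu,T)$ be the product of a Gaussian system and a Poisson suspension, one of which may be trivial. Put $\cH=\cH_G\oplus L^2(\eta)$ and $U=U_G\oplus U_P$, where $U_Pf=f\circ R$. Then $L^2(\mu)$ is the symmetric Fock space over $\cH$. A contraction $V$ of $\cH$ induces a contraction $\Gamma(V)=\bigoplus_{j\ge0}V^{\odot j}$ of $L^2(\mu)$. The map $\Gamma$ respects products and adjoints, and is continuous on contractions for both the weak and the strong operator topologies. Moreover $\Gamma(U)f=f\circ T$ and $\Gamma(0)f=\int f\,d\mu$.

For a positivity preserving operator $W$ on $L^2(\eta)$, put $W1=\sup_{\eta(F)<\infty}W1_F$. Call $W$ \emph{sub-Markov} if $W1\le1$ and $W^*1\le1$; it is then a contraction. We use the following fact (see \cite{J} for the Gaussian part and \cite{Su,DFLP} for the Poisson part). \emph{If $V_G$ is a contraction of $\cH_G$ and $V_P$ is sub-Markov, then $\Gamma(V_G\oplus V_P)$ is a Markov operator}: it preserves positivity, constants and integrals.

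\subsection{A criterion for tameness}\label{crit}
In this subsection, and whenever we apply it, $Z$ is the set of non-empty subsets of $\Z$, a locally compact subspace of $\{0,1\}^\Z$. We put $Rz=z-1$ and $C=\{z:0\in z\}$. The set $C$ is compact and open, and its translates $R^nC=\{z:-n\in z\}$ cover $Z$.

Let $\cM$ be the convex set of $R$-invariant Borel measures $\eta$ on $Z$ with $\eta(C)=1$. Each compact set is covered by finitely many translates of $C$. Hence every sequence in $\cM$ has a subsequence converging, on all compact open sets, to an element of $\cM$. The functional
\[
D_L(\eta)=\int_C\log|z\cap[0,L)|\,d\eta(z)\qquad(L\in\N)
\]
is affine and continuous for this convergence.

\begin{lemma}\label{lem-crit}
Let $\eta\in\cM$, and suppose that $\eta(\bigcup_{n\in F}R^nC)$ is bounded as $F$ ranges over the finite subsets of $Q$. Then $Q$ is tame under either of the following conditions:
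\begin{enumerate}
\item[(a)] for all $N$ and $\varepsilon>0$ there are integers $\rho_1,\dots,\rho_N$ with $\eta(R^{\rho_i}C\cap R^{\rho_j}C)\le\varepsilon$ for $i\ne j$;
\item[(b)] $\liminf_{L\to\infty}D_L(\eta)/\log L<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eta(\bigcup_{n\in Q}R^nC)<\infty$. So it suffices to find an invariant set which meets $C$ in positive measure and on which $R$ is null. Note that an invariant set $Y$ of positive measure always has $\eta(Y\cap C)>0$.

Assume (a), and let $Y$ be invariant with $0<\eta(Y)<\infty$. The sets $R^{\rho_i}(Y\cap C)$ lie in $Y$, so $\eta(Y)\ge N\eta(Y\cap C)-N^2\varepsilon$. Letting $\varepsilon\to0$ and then $N\to\infty$ gives a contradiction. Thus $R$ is null.

Assume (b). By the ergodic theorem, the averages
\[
\frac1L|z\cap[0,L)|=\frac1L\sum_{t=0}^{L-1}1_C(R^tz)
\]
converge almost everywhere. Let $Z_0$ be the invariant set where they tend to $0$. If $Y\subseteq Z_0$ is invariant of finite measure, the ergodic theorem on $Y$ gives $\eta(Y\cap C)=0$. So $R$ is null on $Z_0$. If $\eta(Z_0\cap C)$ were zero, then $\log|z\cap[0,L)|/\log L$ would tend to $1$ almost everywhere on $C$. By bounded convergence this contradicts (b).
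\end{proof}

We produce elements of $\cM$ from probability vectors $w$ on $\Z$. Put $E_s=\{u:w(u)>s\}$ and
\[
\eta_w=\int_0^{\max w}\sum_{u\in\Z}\delta_{E_s-u}\,ds .
\]
This measure is invariant and $\eta_w(C)=\sum_uw(u)=1$. Directly from the definition,
\begin{equation}\label{level}
\begin{aligned}
\eta_w\Big(\bigcup_{n\in F}R^nC\Big)&=\sum_u\max_{n\in F}w(u-n),\\
\eta_w(C\cap R^\rho C)&=\sum_u\min\{w(u),w(u+\rho)\}.
\end{aligned}
\end{equation}
This is a form of Maharam's extension \cite{M}; Poisson suspensions of such extensions appear in the theory of stable processes \cite{R2}.

\begin{lemma}\label{lem-ent}
If the random integer $t$ has law $w$, then $D_L(\eta_w)\le H(t\mid\fl{t/L})+2$.
\end{lemma}

\begin{proof}
Let $I_u$ be the interval $[jL,(j+1)L)$ containing $u$, and put $W(u)=w(I_u)+w(I_u+L)$. Then $|E_s\cap[u,u+L)|\le W(u)/s$. Summing over the support of $w$, we get
\[
D_L(\eta_w)\le\sum_u\int_0^{w(u)}\log\frac{W(u)}s\,ds
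=1+\sum_uw(u)\log\frac{w(I_u)}{w(u)}+\sum_uw(u)\log\frac{W(u)}{w(I_u)} .
\]
The first sum on the right is $H(t\mid\fl{t/L})$. The second is at most $1$, because $\log(1+x)\le x$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Suppose first that $Q$ is tame, and let $(Z,\eta,R)$ and $C$ be as in the definition. Let $(Y,\nu,S)$ be a probability preserving system with a set $B$ such that $\nu(B)>0$ and $\nu(B\cap S^{-n}B)=0$ for all $n\in Q$. Passing to the natural extension of the factor generated by $B$, we may assume that this system is standard and invertible. Removing a null set from $B$, we may assume that $B\cap S^nB=\varnothing$ for all $n\in Q$.

The system $R\times S$ is null. Indeed, if $F$ were an invariant set of finite positive measure, then $z\mapsto\nu(F_z)$ would be a non-zero integrable $R$-invariant function, and one of its level sets would contradict the nullity of $R$. The Poisson suspension $T$ of $R\times S$ is therefore weakly mixing.

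The sets
\[
C_0=C\times B,\qquad C_1=\bigcup_{n\in Q}R^nC\times S^nB
\]
are disjoint and of finite measure, and $C_0$ has positive measure. Hence
\[
A=\{\omega:\ \omega(C_0)\ge1,\ \omega(C_1)=0\}
\]
has positive probability. If $\omega\in A$ and $n\in Q$, then $(T^n\omega)(C_1)\ge\omega(C_0)\ge1$, so that $T^n\omega\notin A$. Thus $Q$ is a non-recurrence set for $T$. The factor $S$ plays here the role of the rotation in the proof of \cite[Theorem 1.1]{G}.

If $Q$ is a finite union of tame sets, we apply this to each of them. As in \cite[Proposition 4.2]{BDLR}, we then take the product of the systems and the product of the sets.

\smallskip
Now let $Q$ be a non-Jamison set. We can choose real numbers $0<\alpha_j\le1/8$, $j\ge1$, with
\[
\alpha_{j+1}\le\alpha_j/4\qquad\text{and}\qquad\sup_{n\in Q}\|n\alpha_j\|\le2^{-j}.
\]
For $J\ge1$ and $x\in\T^J$, put
\[
z(x)=\{t\in\Z:\ x_j+t\alpha_j\in[0,1/4]\text{ for all }j\le J\}.
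\]
Let $\eta_J\in\cM$ be the image under $z$ of $4^J$ times the Haar measure, the empty set being discarded. Then
\[
\eta_J\Big(\bigcup_{n\in Q}R^nC\Big)\le\prod_{j\le J}(1+8\cdot2^{-j})\le e^8 .
\]
Put $\rho_j=\fl{1/(2\alpha_j)}$. For $i<j$ we have $(\rho_j-\rho_i)\alpha_j\in[1/4,1/2]$. Hence $\eta_J(R^{\rho_i}C\cap R^{\rho_j}C)=0$ as soon as $J\ge j$. Lemma \ref{lem-crit}(a) applies to any limit point of $(\eta_J)$, and Theorem \ref{th1} is proved.

\begin{remark}
Our systems can be turned into linear ones on a Hilbert space, with a non-Gaussian measure of full support (compare \cite{GW}). Split $\mathbb C$ into two Borel sets $F_0,F_1$, each meeting every disc in positive area. Given $x\in X$, let the $y_t$, $t\in\Z$, be independent standard complex Gaussian variables conditioned to lie in $F_{1_A(T^tx)}$. The law of $(y_t)$ has full support in $\ell^2(\Z,2^{-|t|})$ and is invariant under the shift operator. This system is a factor of the product of $T$ and a Bernoulli shift, so it is weakly mixing. The set $\{y_0\in F_1\}$ is non-recurrent along $Q$.
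\end{remark}

\section{Proof of Theorem \ref{th2}}

We construct random sums whose laws are almost invariant under the translations by the $\lambda_k$, but have little entropy. Stationarity then shows that they have little entropy near the unit scale. The averaging over scales is in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}.

The events $\{\inf_k\theta_k\ge a\}$ are shift-invariant up to null sets. Conditioning on them, we may assume that $\theta_k\ge a$ for a constant $a>1$. Fix $\beta\in(0,1)$, and let $(m_k)_{k\ge0}$ be independent variables, independent of $(\theta_k)$, with
\begin{equation}\label{geom}
\PP(m_k=j)=(1-\beta)\beta^j\qquad(j\ge0).
\end{equation}
Their entropy $h=h(\beta)$ tends to $0$ with $\beta$. Put
\[
X_K=\sum_{k<K}m_k\lambda_k,\qquad L_\ell=\fl{a^\ell},\qquad
\Delta_{K,\ell}=H(\fl{X_K})-H(\fl{X_K/L_\ell}).
\]
All entropies are computed with respect to $(m_k)$, for fixed $(\theta_k)$, and $\E$ denotes the expectation over $(\theta_k)$. Since $L_\ell$ is an integer, $0\le\Delta_{K,\ell}\le\ell\log a$.

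\subsection{Entropy near the unit scale}

\begin{lemma}\label{lem-scale}
There are finitely supported probability vectors $p_j$ on $\N$, with $\max_Kp_j(K)\to0$, such that almost surely the limits
\[
g_\ell=\lim_{j\to\infty}\sum_Kp_j(K)\Delta_{K,\ell}\qquad(\ell\ge1)
\]
exist, and $\E\liminf_{\ell}g_\ell/\ell\le h$.
\end{lemma}

\begin{proof}
Put $u_K=\E H(\fl{X_K})$, so that $0\le u_K\le Kh$, and put $u_K=0$ for $K\le0$. Let $K>\ell$. Since $L_\ell\le\lambda_\ell$, the value of $\fl{X_K/L_\ell}$ leaves at most two possibilities for $\fl{X_K/\lambda_\ell}$. Write
\[
X_K/\lambda_\ell=X'+X'',\qquad X'=\sum_{\ell\le k<K}m_k\lambda_k/\lambda_\ell .
\]
For fixed $(\theta_k)$, the variables $X'$ and $X''$ are independent. Given $X''$, the value of $\fl{X'+X''}$ leaves at most two possibilities for $\fl{X'}$. Therefore
\[
H(\fl{X_K/L_\ell})\ge H(\fl{X'+X''}\mid X'')-\log2\ge H(\fl{X'})-2\log2 .
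\]
By stationarity, $\E H(\fl{X'})=u_{K-\ell}$. Hence $\E\Delta_{K,\ell}\le u_K-u_{K-\ell}+2$, and this bound is trivially true for $K\le\ell$ as well. The sum over $K$ telescopes, so the averages $G_{N,\ell}=\frac1N\sum_{K=1}^N\Delta_{K,\ell}$ satisfy
\[
\E G_{N,\ell}\le\frac1N\sum_{N-\ell<K\le N}u_K+2\le\ell h+2 .
\]

The vectors $(2^{-\ell}G_{N,\ell})_{\ell\ge1}$ form a bounded sequence in the Hilbert space $L^2(\PP;\ell^2)$. By weak compactness and Mazur's lemma, there are convex combinations of the terms of index $N\ge j$ which converge in norm as $j\to\infty$. A subsequence converges almost surely. This gives the vectors $p_j$, with $\max p_j\le1/j$, and limits with $\E g_\ell\le\ell h+2$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Construction of the null system}
Let $\Omega_\beta$ be the event that the limits $g_\ell$ exist and $\liminf_\ell g_\ell/\ell<\log a$. By Lemma \ref{lem-scale}, its probability is at least $1-h(\beta)/\log a$. So the union of the events $\Omega_{1/i}$, $i\ge2$, has probability $1$.

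Fix a realization in $\Omega_\beta$, a number $\xi>0$, and positive integers $n_k$ with $|n_k-\xi\lambda_k|\le B$ for some integer $B$. Let $w_K$ be the law of $\fl{\xi X_K}$, and let $\eta\in\cM$ be a limit point of the measures $\sum_Kp_j(K)\eta_{w_K}$.

Let $k<K$. Conditionally on $m_k\ge1$, the variable $X_K$ has the unconditional law of $X_K+\lambda_k$. Thus $\PP(X_K\in E)\le\beta^{-1}\PP(X_K\in E+\lambda_k)$ for every Borel set $E$, and so
\[
w_K(u-n_k)\le\beta^{-1}\sum_{|i|\le B}w_K(u+i)\qquad(u\in\Z).
\]
By \eqref{level}, the $\eta_{w_K}$-measure of $\bigcup_{k<K_0}R^{n_k}C$ is at most $(2B+1)/\beta$ when $K\ge K_0$. It is at most $K_0$ for the other values of $K$, whose total $p_j$-mass tends to $0$. Therefore
\[
\eta\Big(\bigcup_{k<K_0}R^{n_k}C\Big)\le\frac{2B+1}\beta\qquad\text{for every }K_0 .
\]

Next, for any random variable $Y$, each of $\fl Y$ and $\fl{\xi Y}$ leaves at most $\xi+\xi^{-1}+2$ possibilities for the other. Hence
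\[
H(\fl{\xi X_K})-H(\fl{\xi X_K/L_\ell})\le\Delta_{K,\ell}+c_\xi,
\]
where $c_\xi$ depends only on $\xi$. Lemma \ref{lem-ent} gives $D_{L_\ell}(\eta)\le g_\ell+c_\xi+2$. Since $\log L_\ell\sim\ell\log a$, condition (b) of Lemma \ref{lem-crit} holds, and $\{n_k\}$ is tame.

Finally, $\{n_k\}$ is the union of a finite set and a lacunary set, so it is non-recurrent for a product of rotations. Theorem \ref{th1} now applies. The last assertion of Theorem \ref{th2} is the case of a constant sequence $(\theta_k)$. Theorem \ref{th2} is proved.

\section{Proof of Theorem \ref{th3}}

We count relations by means of Riesz products, as is customary for Sidon sets. We may assume that $M\ge1$. Put $\gamma=1/(2M)$ and
\[
W(\rho)=\sum_{d\,:\,\sum d_kn_k=\rho}\gamma^{|d|}\qquad(\rho\in\Z),
\]
so that $W(0)\le2$. If we keep only the sequences $d$ supported in $[0,K)$, we obtain the Fourier coefficients of the positive function $\prod_{k<K}\sum_{j\in\Z}\gamma^{|j|}e(jn_kx)$. Letting $K\to\infty$, we see that $W(\rho)\le W(0)\le2$ for every $\rho$.

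For $\rho$ in the group generated by the $n_k$, let $\ell(\rho)$ be the least value of $|d|$ with $\sum d_kn_k=\rho$. This word length is unbounded. Suppose indeed that it is bounded by $D$. For each set $F$ of $D+1$ indices, write $\sum_{k\in F}n_k=\sum d_kn_k$ with $|d|\le D$. Then $1_F-d$ is a relation of length at most $2D+1$ whose support meets $F$. Infinitely many disjoint sets $F$ give infinitely many such relations, contrary to the hypothesis.

Take $\beta=(\gamma/2)^2$ in \eqref{geom}. Let $p$ be the law of $(m_k)_{k<K}$, and $w_K$ the law of $\sum_{k<K}m_kn_k$. As in Section 4, $w_K(u-n_k)\le w_K(u)/\beta$ for $k<K$. So by \eqref{level},
\[
\eta_{w_K}\Big(\bigcup_{k<K}R^{n_k}C\Big)\le1/\beta .
\]
For $d\in\Z^K$, a direct computation gives $\sum_m\sqrt{p(m)p(m+d)}=\beta^{|d|/2}$. Using \eqref{level} and the subadditivity of the square root, we get
\[
\eta_{w_K}(C\cap R^\rho C)\le\sum_u\sqrt{w_K(u)w_K(u+\rho)}
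\le\sum_{d\,:\,\sum d_kn_k=\rho}(\gamma/2)^{|d|}\le2^{1-\ell(\rho)} .
\]
Both estimates pass to any limit point $\eta$ of $(\eta_{w_K})$. Given $D$, choose $\rho_1,\rho_2,\dots$ with $\ell(\rho_{i+1})\ge\ell(\rho_i)+D$. Then $\ell(\rho_i-\rho_j)\ge D$ for $i\ne j$. So condition (a) of Lemma \ref{lem-crit} holds, and $\{n_k\}$ is tame.

\smallskip
Now let $n_k=N_k+r_k$ be the random sequence of the statement. If $k$ is the largest index with $d_k\ne0$, then $d$ is a relation with probability at most $b^{-k}$, as we see by conditioning on $r_0,\dots,r_{k-1}$. Choose $\gamma\in(0,1)$ with $\frac{1+\gamma}{1-\gamma}<b$. Then
\[
\E\sum_{d\ne0\text{ relation}}\gamma^{|d|}\le\sum_{k\ge0}b^{-k}\Big(\frac{1+\gamma}{1-\gamma}\Big)^{k+1}<\infty .
\]
So almost surely the hypothesis of the first part holds for some $M$. Since $r_k=o(N_k)$, the sequence $(n_k)$ is lacunary from some index on, and Theorem \ref{th1} applies. Theorem \ref{th3} is proved.

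\section{Proof of Theorem \ref{th4}}

We use the notation of Section \ref{fock}. Assume that $T$ is weakly mixing, so that $U$ has continuous spectrum. Assume also that \eqref{rec} fails:
\begin{equation}\label{fail}
\mu(A)>0\qquad\text{and}\qquad\mu(A\cap T^{-n_k}A)\to0 .
\end{equation}

\subsection{Weak limits of powers}
Let $V=V_G\oplus V_P$ be a weak limit of a subsequence of $(U^{n_k})$. Then $V_P$ is sub-Markov and commutes with $U_P$. Hence the functions $V_P1$, $V_P^*1$ and $v=\max(V_P1,V_P^*1)$ are $R$-invariant. Let $\Pi_V$ be the orthogonal projection of $\cH$ onto
\[
\ker(\mathrm{Id}-V_G^*V_G)\oplus L^2(\{v=1\},\eta).
\]
The analyticity argument in the next proof is due to Simon \cite{Si}.

\begin{lemma}\label{lem-simon}
For every such $V$, we have $\|\Gamma(\Pi_V)1_A-\mu(A)\|_2\ge\mu(A)^{3/2}$.
\end{lemma}

\begin{proof}
Let $B=B_G\oplus B_P$, where $B_G=\frac12(\mathrm{Id}+(V_G^*V_G)^{1/2})$ and $B_P$ is the multiplication by $\frac12(1+v)$. Then $\frac12\le B\le1$, and $B^t\to\Pi_V$ strongly as $t\to\infty$. The operator $V_GB_G^{-1}$ is a contraction. The operator $B_P$ commutes with $U_P$, hence with $V_P$, so $V_PB_P^{-1}$ is sub-Markov. Therefore $\Gamma(VB^{-1})$ is a Markov operator, and the $P_t=\Gamma(B^t)$ form a semigroup of self-adjoint Markov operators.

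Put $g=\Gamma(VB^{-1})^*1_A$. Then $0\le g\le1$ and $\int g\,d\mu=\mu(A)$. By \eqref{fail},
\[
\langle P_11_A,g\rangle=\langle\Gamma(V)1_A,1_A\rangle=0 .
\]
For $s>0$ we have $P_sg>0$ almost everywhere on $\{g>0\}$. Indeed, the set $F=\{g\ge\varepsilon,\ P_sg=0\}$ satisfies
\[
0=\langle P_sg,1_F\rangle\ge\varepsilon\|P_{s/2}1_F\|_2^2\ge\varepsilon\mu(F)^2 .
\]
For $0<t<1$ we have $\langle P_t1_A,P_{1-t}g\rangle=0$. So $P_t1_A$ vanishes on $\{g>0\}$, and $\langle P_t1_A,g\rangle=0$. By the spectral theorem, $t\mapsto\langle P_t1_A,g\rangle$ is analytic on $(0,\infty)$, so it vanishes identically. Letting $t\to\infty$, we get $\langle\Gamma(\Pi_V)1_A,g\rangle=0$. Hence
\[
\mu(A)^2=\langle\mu(A)-\Gamma(\Pi_V)1_A,\,g\rangle\le\|\Gamma(\Pi_V)1_A-\mu(A)\|_2\,\mu(A)^{1/2}.\qedhere
\]
\end{proof}

Since $\Gamma$ is strongly continuous and $\Gamma(0)1_A=\mu(A)$, we conclude:
\begin{equation}\label{star}
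\text{no sequence of projections $\Pi_V$ tends strongly to $0$.}
\end{equation}

\subsection{Proof of assertion (1)}
For each $j\ge r_0$, choose $k_j$ with $r_{k_j}=j$. Each $U^c$, $c\ge1$, has continuous spectrum. By Wiener's lemma and a diagonal argument, we can let $j$ tend to infinity along a subsequence such that:
\begin{itemize}
\item $U^{cj}\to0$ weakly, for every $c\ge1$;
\item $r_{k_j+m}-j$ is eventually constant, for every $m\ge0$;
\item $U^{n_{k_j+m}}$ has a weak limit $V_m$, for every $m\ge0$.
\end{itemize}
Fix $m<m'$, and put $q=2^{m'-m}$, $x_j=n_{k_j+m}$ and $y_j=n_{k_j+m'}$. Eventually $qx_j-y_j$ differs from $(q-1)j$ by a constant. Hence
\begin{equation}\label{mix}
U^{qx_j-y_j}\to0\quad\text{weakly.}
\end{equation}

Consider first the Gaussian part, and let $\cH_m=\ker(\mathrm{Id}-V_m^*V_m)\cap\cH_G$. The operators $V_m$ lie in the commutative von Neumann algebra generated by $U$. So the projections onto the spaces $\cH_m$ commute with each other and with $U$. On $\cH_m$ the operator $V_m$ is unitary, and thus $U^{x_j}\to V_m$ strongly there. On $\cH_m\cap\cH_{m'}$, it follows that $U^{qx_j-y_j}$ converges strongly to a unitary operator. By \eqref{mix}, this intersection is $\{0\}$. Hence the spaces $\cH_m$ are mutually orthogonal.

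Consider now the Poisson part. Let $Y$ be the invariant set $\{V_m1=1\}\cap\{V_{m'}1=1\}$, and let $F\subseteq Y$ have finite measure. For every set $F'$ of finite measure,
\[
\lim_j\eta(R^{x_j}F\setminus F')=\int_F(1-V_m1_{F'})\,d\eta ,
\]
and the right-hand side tends to $0$ as $F'$ increases to $Y$. Let $\varepsilon>0$. Apply this observation $q$ times in succession with $(x_j)$, and once with $(y_j)$. We obtain sets $F_1,F_2$ of finite measure such that, for large $j$,
\[
\eta(R^{qx_j}F\setminus F_1)\le\varepsilon,\qquad\eta(R^{y_j}F\setminus F_2)\le\varepsilon .
\]
Then $\eta(F_1\cap R^{qx_j-y_j}F_2)\ge\eta(F)-2\varepsilon$, and \eqref{mix} forces $\eta(F)=0$. So the sets $\{V_m1=1\}$ are pairwise disjoint up to null sets. Replacing $R$ by $R^{-1}$, we see that the sets $\{V_m^*1=1\}$ are as well.

It follows that $\Pi_{V_m}\to0$ strongly as $m\to\infty$. This contradicts \eqref{star} and proves (1).

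\subsection{Proof of assertion (2)}
We first isolate the almost sure property that we need. Put $\delta=2^{-12}$. Call $x\in\T^s$ \emph{independent} if $h\cdot x\ne0$ in $\T$ for all $h\in\Z^s\setminus\{0\}$.

\begin{lemma}\label{lem-rand}
Almost surely, for every $s\ge1$, every independent $x\in\T^s$ and every closed set $F\subseteq\T^s$ of Haar measure less than $\delta^s$, the set $\{k:n_kx\in F\}$ has upper density at most $1/3$.
\end{lemma}

\begin{proof}
Consider triples $(G,G',O)$ of finite unions of rational open boxes in $\T^s$, with $\overline G\subseteq G'$. Call such a triple admissible if there is a $k_0$ such that $\PP(n_ky\in G')\le\delta^s$ for all $k\ge k_0$ and $y\in O$.

Given $x$ and $F$, there is an admissible triple with $x\in O$ and $F\subseteq G$. Indeed, choose $G$ and $G'$ with $F\subseteq G$, $\overline G\subseteq G'$ and $G'$ of measure less than $\delta^s$. Choose a trigonometric polynomial $\varphi\ge1_{G'}$ with $\int\varphi<\delta^s$. Take $O\ni x$ so small that $\|h\cdot y\|$ is bounded below on $O$ for each non-zero frequency $h$ of $\varphi$. Summing geometric series, we see that $\E\varphi(n_ky)\to\int\varphi$ uniformly on $O$.

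There are countably many admissible triples, so it suffices to treat one of them. Choose a $4^{-K}$-dense subset of $O$ with at most $c\,4^{sK}$ points, where $c$ does not depend on $K$. The probability that one of these points $y$ satisfies $n_ky\in G'$ for at least $K/3$ indices $k\in[k_0,K]$ is at most
\[
c\,4^{sK}\,2^{K+1}\,\delta^{sK/3}\le2c\,2^{-sK}.
\]
By the Borel--Cantelli lemma, almost surely this happens for only finitely many $K$. For $k\le K$ we have $n_k\le2^{K+1}$. So for large $K$, if $x\in O$ and $n_kx\in G$, then $n_ky\in G'$ for the point $y$ of the net which is closest to $x$. The lemma follows.
\end{proof}

Fix a sequence $(n_k)$ with the property of Lemma \ref{lem-rand}, and suppose that \eqref{fail} holds in a weakly mixing Gaussian system. Let $\sigma$ be a probability measure of maximal spectral type for $U$; it is continuous. Let $\mathcal K$ be the compact set of weak$^*$ limit points of the functions $f_k(x)=e(n_kx)$ in $L^\infty(\sigma)$. For $\chi\in\mathcal K$, put $E_\chi=\{|\chi|=1\}$. Then $V=\chi(U)$ is a weak limit of a subsequence of $(U^{n_k})$, and $\Pi_V=1_{E_\chi}(U)$. By \eqref{star}, there is a $c>0$ such that $\sigma(E_\chi)\ge c$ for all $\chi\in\mathcal K$.

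Choose $\varepsilon\in(0,1/2)$ with $4\varepsilon^{c/4}<\delta$. The condition
\[
\operatorname{Re}\int_{E_\chi}(1-f\overline\chi)\,d\sigma<c\varepsilon^2/4
\]
defines a weak$^*$ neighbourhood of $\chi$ in the unit ball. It implies $\int_{E_\chi}|f-\chi|^2d\sigma<c\varepsilon^2/2$, and hence $\sigma(|f-\chi|\le\varepsilon)\ge c/2$. By compactness there are $\chi_1,\dots,\chi_J$ such that, for each large $k$,
\begin{equation}\label{near}
\sigma(|f_k-\chi_i|\le\varepsilon)\ge c/2\qquad\text{for some }i\le J .
\end{equation}

Choose $s\ge8/c^2$ with $2^s>J$, and let $x=(x_1,\dots,x_s)$ have law $\sigma^{\otimes s}$. Since $\sigma$ is continuous, $x$ is almost surely independent. Let $F(x)$ be the set of $y\in\T^s$ such that, for some $i\le J$, the inequality $|e(y_l)-\chi_i(x_l)|\le\varepsilon$ holds for at least $cs/4$ indices $l$. This set is closed, and its Haar measure is at most $J2^s\varepsilon^{cs/4}<\delta^s$.

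By \eqref{near} and Chebyshev's inequality, for each large $k$ we have $n_kx\in F(x)$ with probability at least $1-4/(c^2s)\ge1/2$. By Fatou's lemma, the upper density of $\{k:n_kx\in F(x)\}$ then has expectation at least $1/2$. This contradicts Lemma \ref{lem-rand}, and Theorem \ref{th4} is proved.

\medskip
The simplest case of Question \ref{q} left open by these results seems to be the following one. Is $\{2^k+k\}$ a non-recurrence set for any weakly mixing system at all?

\end{document}
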